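\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathbf B}
\DeclareMathOperator{\dv}{div}

\title[A Cell Reynolds Number Criterion for 3D Fluids]{Regularity and Data Assimilation for the Three-Dimensional Boussinesq System under a Cell Reynolds Number Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider Leray--Hopf weak solutions of the three-dimensional Boussinesq system between no-slip walls, observed through finitely many volume elements or Fourier modes of the velocity. We prove that if, \emph{on one fixed mesh}, the Reynolds number formed from the velocity differences of neighboring cells stays below a constant, then the solution becomes regular after a short time, and the Azouani--Olson--Titi algorithm recovers the velocity and the temperature exponentially fast. No regularity and no smallness of the unobserved scales is assumed. For Prandtl number at least one, the only further restriction on the mesh is $h\lesssim\mathrm{Ra}^{-1/3}$, and the nudging parameter may be arbitrarily large. Earlier observable criteria required smallness of a sum over the whole domain. For velocity increments obeying Kolmogorov's scaling, ours is satisfied at the Kolmogorov length. The resulting contraction estimate fails if the constant in the criterion is large.
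\end{abstract}
\maketitle

\section{Introduction}
The aim of data assimilation is to reconstruct the state of a system from measurements that resolve only its large scales. In the algorithm of Azouani, Olson and Titi \cite{AOT} (the \emph{AOT algorithm}), one adds to the model a feedback term $-\mu I_h(w-u)$. Here $u$ is the unknown solution, $w$ is the computed one, and $I_h$ is a finite rank operator describing observations at resolution $h$. For two-dimensional B\'enard convection, velocity observations suffice to recover the temperature as well \cite{FJT}. The proofs use a priori bounds on $u$ that are unavailable in three dimensions.

Biswas and Price \cite{BP}, for the Navier--Stokes equations, and Balakrishna and Biswas \cite{BB1}, for the Boussinesq system, replaced these bounds by a condition on the observed data. The condition in \cite{BB1} is
\begin{equation}\label{old}
\frac{h^{1/2}}{\nu}\sup_t\|\nabla I_hu\|_{L^2}\le c\quad\text{(Modal)},\qquad
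\frac h\nu\sup_t\Big(\sum_\alpha|\bar u_\alpha|^2\Big)^{1/2}\le c\quad\text{(Volume)},
\end{equation}
where $\nu$ is the viscosity and $\bar u_\alpha$ is the average of $u$ over the cell $Q_\alpha$. It gives synchronization, and a regularity criterion on the weak attractor. For the periodic Navier--Stokes equations, the criterion was extended to finite time intervals and nodal data in \cite{BB2}, and rewritten through an $\ell^2$ sum of difference quotients in \cite{BB3}. All these conditions add up contributions from the whole domain.

In this paper we show that it is enough to test each pair of neighboring cells separately. Define the \emph{cell Reynolds number}
\begin{equation}\label{Re}
\Rey_h(u)=\frac h\nu\begin{dcases}
\max_{\alpha\sim\alpha'}|\bar u_\alpha-\bar u_{\alpha'}|+\max_{Q_\alpha\text{ at a wall}}|\bar u_\alpha|&\text{(Volume)}\\[4pt]
h\|\nabla I_hu\|_{L^\infty}+\|I_hu\|_{L^\infty(\text{walls})}&\text{(Fourier modes)},
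\end{dcases}
\end{equation}
where $\alpha\sim\alpha'$ means that the two cells share a face. Let $\kappa$ be the thermal diffusivity. Suppose that
\begin{equation}\label{new}
\sup_t\Rey_h(u(t))\le c_0\quad\text{for one}\quad h\le h_0:=\big(c_0\min\{1,\nu^2,\nu\kappa\}\big)^{1/3},
\end{equation}
where $c_0$ depends only on the aspect ratio. Then the solution is regular after a time of order $h^2\nu^{-1}\log(1/h)$ (Theorem \ref{reg}). Moreover, for all sufficiently large $\mu$, every Leray--Hopf solution of the AOT system converges to it exponentially (Theorem \ref{sync}).

\subsection{Comparison With Earlier Criteria}
The volume condition in \eqref{old} implies the bound on $\Rey_h$ in \eqref{new}. It amounts to $\|I_hu\|_{L^2}^2\lesssim\nu^2h$, so no fixed nonzero flow satisfies it as $h\to0$. The modal condition in \eqref{old} refers to Stokes eigenfunctions. Under it, $u$ approaches in $L^2$ a field $w$ with $h^{1/2}\|\nabla w\|_{L^2}\lesssim\nu$ \cite{BB1}. Since
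\begin{equation}\label{H1}
\Rey_h(w)\le Ch^{1/2}\nu^{-1}\|\nabla w\|_{L^2}
\end{equation}
for no-slip fields, our bound then holds for large times too.

The gain is a power of the Reynolds number $\Rey$ of the flow. For a smooth flow of fixed shape, the $H^1$ conditions require $h^{-1}\gtrsim\Rey^2$, and ours requires $h^{-1}\gtrsim\Rey^{1/2}$. If $|u(x)-u(x')|\le(\epsilon|x-x'|)^{1/3}$, the volume condition in \eqref{new} holds for $h\le c(\nu^3/\epsilon)^{1/4}$. This is the Kolmogorov length, the scale at which synchronization sets in numerically \cite{YYK}. When $\nu\ge\kappa$ and $\mathrm{Ra}=1/(\nu\kappa)\ge1$, our $h_0$ is of order $\mathrm{Ra}^{-1/3}$, while in \cite{BB1} it is at most of order $\mathrm{Ra}^{-1/2}$.

The dissipation wavenumber of Cheskidov and Shvydkoy \cite{CS}, and the determining wavenumbers of \cite{CDK,CD,CP}, are also defined through local Reynolds numbers. They require smallness at \emph{all} higher frequencies, so they cannot be computed from finitely many observations. Here that smallness is part of the conclusion.

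We do not prove that every solution satisfies \eqref{new} for some $h$. By Corollary \ref{iff}, that is equivalent to eventual uniform regularity. We obtain regularity of the assimilated solution only for large times, and we do not treat nodal data. Optimality is discussed in Section \ref{sharp}.

\subsection{The Method}
As in \cite{BB1}, and in the approach to $\eps$-regularity of \cite{ABP}, we compare $u$ with a better field using the global energy inequality. Our comparison field is not the AOT solution. Cell averages do not control the true large-scale strain, since energetic motion inside the cells can mask it. We therefore remove the large scales of $u$ wherever such motion is present, in the spirit of Lipschitz truncation \cite{BDS}, and add the removed energy to the Lyapunov functional. The no-slip condition is restored by Stokes layers, written with Ukai's formula \cite{Uk}. They are made thin where the slip is large, following an idea of Hopf \cite{Ho}.

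\section{3-D Boussinesq Equation}
\subsection{Model}
On $\Omega=(\mathbb R/L\mathbb Z)^2\times(0,1)$ we consider
\begin{equation}\label{Bq}
\begin{gathered}
\partial_tu-\nu\Delta u+u\cdot\nabla u+\nabla p=\theta\mathbf e_3,\qquad\dv u=0,\\
\partial_t\theta-\kappa\Delta\theta+u\cdot\nabla\theta=u_3,
\end{gathered}
\end{equation}
with $u=0$ and $\theta=0$ at $x_3=0,1$. The AOT system is
\begin{equation}\label{AOT}
\begin{gathered}
\partial_tw-\nu\Delta w+w\cdot\nabla w+\nabla p=\eta\mathbf e_3-\mu I_h(w-u),\qquad\dv w=0,\\
\partial_t\eta-\kappa\Delta\eta+w\cdot\nabla\eta=w_3,
\end{gathered}
\end{equation}
with the same boundary conditions. A \emph{Leray--Hopf solution} is a weak solution that is weakly continuous in $L^2$, lies locally in time in $L^\infty L^2\cap L^2H_0^1$, and satisfies the energy inequality for each equation from almost every initial time. The Galerkin method provides such solutions. A solution is \emph{regular} if it lies locally in time in $L^\infty H^1\cap L^2H^2$. We use local existence and weak-strong uniqueness of regular solutions \cite{Te}.

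\begin{remark}\label{temp}
We will assume $|\theta|\le2$. This holds for every weak solution after a finite time. Indeed, for given $u$ the equation for $\theta$ is linear, and its solution is unique by the commutator lemma of \cite{DL}. So it is a limit of solutions with smooth drifts. The maximum principle for $\theta+1-x_3$ and Nash's estimate give $\|\theta(t)\|_\infty\le1+C(\kappa t)^{-3/4}\|\theta(0)\|_2$. If the initial temperature lies between the two wall temperatures, then $|\theta|\le1$ for all $t$.
\end{remark}

\subsection{Notation}
We also use the dilates of $\Omega$, of height $H\ge1$ and period $LH$. Vector fields are extended to the torus $\T=(\mathbb R/LH\mathbb Z)^2\times\mathbb R/2H\mathbb Z$ with the horizontal components even and the vertical component odd in $x_3$. All constructions below respect this symmetry. We write $W=\{x_3\in H\mathbb Z\}$ for the walls and $d$ for the distance to $W$. The space $\V$ consists of the solenoidal $H^1$ fields that vanish on $W$, and $P$ is the Leray projection on $\T$. We put
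\[
\|g\|_{p,\ul}=\sup_x\|g\|_{L^p(B(x,1))},\qquad m_R(x)=R^{-3}(1+|x/R|^2)^{-2}.
\]
Convolutions are taken over $\mathbb R^3$. The constants $C,c$ depend only on $L$. The size of the constants $C'$ is irrelevant, and they may depend on all parameters unless stated otherwise.

\subsection{Interpolant Operators}
Let $H/h$ be an integer. We consider two choices of $I_h$.
\begin{itemize}
\item \textbf{Volume interpolation}: the layer is divided into cells $Q_\alpha$ of size $Lh\times Lh\times h$, and $I_hu=\bar u_\alpha$ on $Q_\alpha$.
\item \textbf{Modal interpolation}: $I_h$ retains the Fourier modes on $\T$ with wave vector $|\xi|\le1/h$.
\end{itemize}
Both are orthogonal projections in $L^2$, and $\|g-I_hg\|_2\le Ch\|\nabla g\|_2$ for $g\in H^1_0$. The number \eqref{Re} is invariant under the Navier--Stokes scaling. The following lemma is proved in the appendix.

\begin{lemma}\label{interp}
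Let $\nu=1$ and $h\le1$. There are $L^2$-bounded linear maps $u\mapsto b$ and $u\mapsto G$, and a kernel $\rho\ge0$ with $\int\rho(x)(1+|x|)^4dx\le Ch$, such that
\[
u=b+\dv G,\qquad|G|\le\rho*|u-b|,\qquad|\nabla b|+\frac{|b|}{1+d}\le Ch^{-2}\Rey_h(u).
\]
\end{lemma}

\subsection{Two Linear Problems}
The next two lemmas are also proved in the appendix.

\begin{lemma}\label{drift}
Let $V$ be bounded and solenoidal with $|\nabla V|\le c$. If $(\partial_t+V\cdot\nabla-\Delta+1)\zeta=A+\dv B$ and $\zeta(0)=0$, then $\sup_t\|\zeta\|_{C^{1/8}}\le C\sup_t(\|A\|_{4,\ul}+\|B\|_{4,\ul})$.
\end{lemma}

Let $\mathsf B$ be the Besov space $B^{-1/16}_{\infty,\infty}(W)$. For functions of $t$ and $x'=(x_1,x_2)$, let $[a]$ denote any of the norms $\|e^{\vartheta t}a\|_{L^s_tL^p_{x'}}$ with $0\le\vartheta\le\frac12$ and $1\le s,p\le\infty$.

\begin{lemma}\label{layer}
Let $H$ be large and $0<\sigma\le1$. There is a linear operator taking tangential fields $a$ on $W\times(0,T)$ to solenoidal fields $k=\K_\sigma a$ with
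\[
(\partial_t-\Delta+\sigma^{-2})k+\nabla p=0\ \text{ off }W,\qquad k|_W=a,\qquad k(0)=0,
\]
and with the following properties.
\begin{enumerate}
\item[(a)] $[k(\cdot,x_3)]\le C\big(e^{-d/2\sigma}+\frac\sigma{1+d}\big)\sum_{j\le2}[\nabla^ja]$.
\item[(b)] $|\K_1a|\le Cd^{-1/16}(1+d)^{-15/16}\sup_t\|a\|_{\mathsf B}$. For $T<\infty$, each $\K_\sigma$ is compact from $L^\infty(0,T;\mathsf B)$ to $C([0,T];L^2)$.
\item[(c)] $\|e^{t/4}k\|_{L^2_t\V'}\le C\sigma^{3/2}\|e^{t/4}a\|_{L^2_tL^2(W)}$.
\item[(d)] $k(t)=\int_0^t\mathsf K(s)a(t-s)\,ds$, where $\|\mathsf K(s)\|_{L^2(W)\to L^2}\le C's^{-3/4}$. If $\|\partial_ta\|_{H^2(W)}\le C't^{-3/4}$ and $a(0)\in H^2(W)$, then $k\in W^{1,1}_tL^2\cap L^2_tH^1$ on finite intervals.
\end{enumerate}
\end{lemma}

\section{Decay Of The Unobserved Scales}
In this section $\nu=1$, and $u$ is a Leray--Hopf solution on $[0,T]$ of the Navier--Stokes equations with force $f$ in the layer of height $H$. The point of the next proposition is that its constants depend neither on $H$ nor on $E$.

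\begin{proposition}\label{core}
There are $\eps,h_*,c_*\in(0,1)$ and $H_0,C$, depending only on $L$, with the following property. Let $H\ge H_0$ be a multiple of $h_*$, and let $0<\delta\le\eps$. Suppose that on $[0,T]$
\[
|f|\le\eps\delta,\qquad\Rey_{h_*}(u)\le c_*\delta,\qquad\|u\|_2\le E.
\]
Then the field $b$ of Lemma \ref{interp} satisfies
\begin{equation}\label{b}
|\nabla b|\le\eps\delta,\qquad|b|\le\eps\delta(1+d),
\end{equation}
and for every $t\in[0,T]$ we have $u(t)-b(t)=u'+u''$ with $\|u'\|_{8,\ul}\le C\delta$ and $\|u''\|_2\le Ce^{-t/4}E$.
\end{proposition}

The proof occupies the rest of the section. We first fix a large number $\ell$, and then $\eps$ small in terms of $\ell$. Constants $C_\ell$ may depend on $\ell$. We take $H_0\ge\ell$, and choose $h_*$ and $c_*$ so that \eqref{b} holds and $\int\rho(1+|x|)^4\le\eps$. Put
\[
\lambda=\ell^{-3/2}\delta,\qquad\Lambda=\lambda/\eps.
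\]

\subsection{Filters And Time Averages}
Let $\phi\ge0$ be smooth, radial, supported in $\frac12\le|\xi|\le2$ and equal to $1$ near $|\xi|=1$, with $\sum_{j\in\mathbb Z}\phi(2^j\xi)^2=1$. The letter $R$ ranges over $\ell,2\ell,4\ell,\dots$. Define the Fourier multipliers
\[
\phi_R=\phi(RD),\qquad S_R=1-\sum_{j\ge1}\phi(2^{-j}RD)^2,\qquad q=(1-S_\ell)^{1/2},\qquad\Pi=qP.
\]
The symbol of $q$ is smooth, vanishes near $0$ and equals $1$ for $|\xi|\ge2/\ell$. Hence $\Pi$ is a Calder\'on--Zygmund operator whose kernel decays rapidly at infinity. It is bounded on $L^p_{\ul}$ for $1<p<\infty$ and annihilates constants. Its commutator with a Lipschitz function $V_i$ is dominated by $\|\nabla V_i\|_\infty$ times convolution with an integrable kernel.

We have $u-b=qu-qb+(1-q)\dv G$ and $|qb|\le\delta$. Therefore
\begin{equation}\label{ub}
|u-b|\le|qu|+\delta+C_\ell\,\Sigma*|G|,\qquad\Sigma(x)=(1+|x|)^{-8}.
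\end{equation}
Inserting this in $|G|\le\rho*|u-b|$ and summing the Neumann series, we obtain
\begin{equation}\label{G}
|G|\le\rho'*(|qu|+\delta),\qquad\textstyle\int\rho'(1+|x|)^4\le2\eps.
\end{equation}
In particular $m_R*\rho'\le C\eps m_R$.

Until Section \ref{end} we shorten $[0,T]$ to a finite interval and replace $u,f$ by their averages over $[t,t+\tau]$, without changing the notation. The hypotheses are preserved by convexity. Now $u$ is continuous in $\V$, Lipschitz in $L^2$, and
\[
\partial_tu-\Delta u+u\cdot\nabla u=f+\mathcal E\quad\text{in }\V',
\]
where $\mathcal E\to0$ in $L^1_tL^{3/2}$ as $\tau\to0$. We also use a spatial mollifier $J=e^{\varsigma\Delta}$. We will let $\varsigma\to0$ first, and then $\tau\to0$.

\subsection{A Lipschitz Background}
Put $\sigma_R=R^{-3/2}$. Let $\mathcal A\subset C([0,T];L^2)^3$ be the closure of the set of triples $(\zeta,k_0,k_1)$ such that, for all $t$,
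\begin{gather*}
\zeta(0)=0,\qquad\|\zeta\|_{C^{1/8}}\le\eps^{1/2}\delta,\qquad\|\partial_t\zeta\|_{H^{-2}}\le C',\\
k_0=\K_1a_0,\quad\|a_0\|_{\mathsf B}\le\delta,\qquad k_1=\sum_{R\le\bar R}\K_{\sigma_R}a_R,\quad\|a_R\|_{W^{2,\infty}}\le\delta R.
\end{gather*}
The constants $\bar R$ and $C'$ are fixed below, independently of $\tau$ and $\varsigma$. The set $\mathcal A$ is convex, and it is compact by Lemma \ref{layer}(b). Write $k=k_0+k_1$. By Lemma \ref{layer}, $|k|$ is at most $C\delta$ times $d^{-1/16}(1+d)^{-15/16}+\sum_RRe^{-d/2\sigma_R}$. Since $\sum R\sigma_R\le C$, it follows that
\begin{equation}\label{k}
d|k|\le C\delta,\qquad\|k_0\|_{8,\ul}\le C\delta,\qquad m_R*|k|\le C\delta\ell^{-1}\log\ell\le C\lambda\ell.
\end{equation}

Let $\Gamma(p)=\sqrt{\delta^2+|p|^2}-\delta$ for $p\in\mathbb R^3$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For a triple in $\mathcal A$ define
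\begin{gather*}
U=u-k,\qquad U_R=\phi_RU,\qquad r=qU-\zeta,\qquad n=\Gamma(Jr),\\
\gamma_R=\frac{m_R*n}{\Lambda R^2},\qquad\chi_R=\chi(\gamma_R),\qquad\beta_R=\chi_RU_R,\qquad\beta=\sum_RP\phi_R\beta_R,\qquad V=S_\ell U-\beta,\\
\omega_R=\frac{\chi'(\gamma_R)|U_R|^2}{2\Lambda R^2},\qquad\omega=\sum_Rm_R*\omega_R,\qquad y=J\big(\omega\,\nabla\Gamma(Jr)\big).
\end{gather*}
The function $\gamma_R$ measures how much strain at scale $R$ may be hidden from the observations. The norm $\|r\|_1$ is bounded in terms of $H,E,\delta$ alone, so we can fix $\bar R$ with $\gamma_R\le1$ for $R\ge\bar R$. By compactness, $\|r-Jr\|_2\le\delta$ throughout $\mathcal A$ once $\varsigma$ is small.

From the formula for $m_R$ and from $n\le|Jr|$ we have
\begin{gather}
\gamma_{2R}\le\tfrac12\gamma_R,\qquad\gamma_R(x')\le C\big(1+|x-x'|/R\big)^4\gamma_R(x),\qquad|\nabla^j\gamma_R|\le C_jR^{-j}\gamma_R,\label{har}\\
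\|\gamma_R\|_2+\|\gamma_R\|_{L^2(W)}\le C\Lambda^{-1}R^{-2}\|r\|_2.\label{g2}
\end{gather}
Let $R_0(x)$ be the smallest $R$ with $\gamma_R(x)\le1$, and put $X=R_0\mathbf 1_{\{R_0>\ell\}}$.

\begin{lemma}\label{back}
For every triple in $\mathcal A$,
\begin{gather}
|\nabla V|+|\nabla^2V|\le C\lambda,\qquad|V|\le C\lambda(R_0+d),\qquad\|X^2\|_2\le C\Lambda^{-1}\|r\|_2,\label{V}\\
\|\beta_R\|_2\le C\eps R^{-1}\|r\|_2,\qquad\|\beta_R\|_1\le C\eps^2\lambda^{-1}R^{-3}\|r\|_2^2,\label{beta}\\
\omega+|\nabla\omega|+|y|\le C\eps\lambda.\label{om}
\end{gather}
\end{lemma}
\begin{proof}
We have $qu=r+\zeta+qk$ and $|r|\le\delta+n+|r-Jr|$. So \eqref{G} and \eqref{k} give $m_R*|G|\le C\eps(m_R*n+\delta)$. Since $U-b=\dv G-k$, for any Schwartz function $\psi$ we get
\[
|\psi(RD)(U-b)|\le C_\psi\big(R^{-1}m_R*|G|+m_R*|k|\big)\le C_\psi\lambda R(1+\gamma_R).
\]
Together with \eqref{b}, this gives
\begin{equation}\label{UR}
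\begin{gathered}
|U_R|+R^2|\Delta U_R|+R|\nabla S_RU|\le C\lambda R(1+\gamma_R),\\
|S_RU|\le C\lambda\big(d+R(1+\gamma_R)\big).
\end{gathered}
\end{equation}
Hence
\[
|\beta_R|\le C\lambda R\min\{\gamma_R,\gamma_R^2\},\qquad|(1-\chi_R)U_R|\le C\lambda R/\gamma_R.
\]
The first of these bounds and \eqref{g2} prove \eqref{beta}.

Fix $x$ and let $R_0=R_0(x)$. Then
\[
V=S_{R_0}U+\sum_{R<R_0}P\phi_R\big((1-\chi_R)U_R\big)-\sum_{R\ge R_0}P\phi_R\beta_R.
\]
The operator $P\phi_R$ has a Schwartz kernel at scale $R$. By \eqref{har}, the terms of the two sums are bounded at $x$ by $C\lambda R/\gamma_R(x)$ and $C\lambda R\gamma_R(x)^2$ respectively. Their gradients obey the same bounds divided by $R$. Also $\gamma_R(x)\ge R_0/(2R)$ in the first sum and $\gamma_R(x)\le R_0/R$ in the second. Summing gives the bounds on $V$ and $\nabla V$. The bound on $\nabla^2V$ follows from Bernstein's inequality.

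If $R_0>\ell$, then $\gamma_{R_0/2}(x)>1$. So $X^2$ is at most $C/\Lambda$ times the maximal function of $n$, which completes \eqref{V}.

Finally, \eqref{UR} gives $0\le\omega_R\le C\eps\lambda\min\{\gamma_R,\gamma_R^{-1}\}^{1/8}$. By \eqref{har}, and since $(1+|x|)^{1/2}m_1$ is integrable, $m_R*\omega_R$ obeys the same bound. The sum over $R$ converges geometrically, which proves \eqref{om}.
\end{proof}

Our Lyapunov functional is
\[
\Phi=\frac12\|r\|_2^2+\frac12\sum_R\int\chi_R|U_R|^2.
\]
By \eqref{UR} and \eqref{g2}, $\frac12\|r\|_2^2\le\Phi\le\|r\|_2^2$. The gradient of $\Phi$ with respect to the solenoidal field $U$ is
\[
z=\Pi(r+y)+\beta.
\]
Since $|\nabla^2\Gamma|\le1/\delta$ and $\nabla\Gamma(0)=0$, Lemma \ref{back} gives
\begin{equation}\label{z}
\|y\|_{H^1}\le C\eps\|r\|_{H^1},\qquad\|z\|_{H^1}\le C\|r\|_{H^1}
\end{equation}
whenever $r\in H^1$. From the definitions,
\begin{equation}\label{split}
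u=V+g+z,\qquad g=k+\Pi(\zeta-y),\qquad\|\Pi(\zeta-y)\|_{8,\ul}\le\delta.
\end{equation}

\subsection{The Comparison Field}
We now choose the triple so that $V+g$ vanishes on the walls and nearly solves the equation. With the convention $\dv(a\otimes a')=a\cdot\nabla a'$ for solenoidal $a$, define $\B=(B_0,B_1,B_2,B_3)$ by
\begin{align*}
B_0&=f-(g+z)\cdot\nabla V,&B_1&=G-V\otimes k-g\otimes g-g\otimes z-z\otimes g,\\
B_2&=\Pi b-[\Pi,V_i]\partial_iV,&(B_3)_i&=-[\Pi,V_i](U-V).
\end{align*}
Put $\mathcal L\B=\Pi(B_0+\dv B_1)+B_2+\dv B_3$. Since $\dv V=0$,
\begin{equation}\label{L}
\mathcal L\B=\Pi(b+B_0+\dv B_1)-[\Pi,V\cdot\nabla]U.
\end{equation}
At each time, let $\widehat\B$ be the point nearest to $\B$ in $L^2$ of the closed convex set $\{\|\cdot\|_{4,\ul}\le\eps^{3/4}\delta\}$. Define on $W$
\[
a_0=-(1-\chi_\ell)V-\Pi(\zeta-y),\qquad a_R=-(\chi_R-\chi_{2R})V.
\]
These fields are tangential by symmetry.

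\begin{lemma}\label{fix}
There is a triple in $\mathcal A$ such that
\begin{equation}\label{fp}
(\partial_t+V\cdot\nabla-\Delta+1)\zeta=J\mathcal L\widehat\B,\qquad k_0=\K_1a_0,\qquad k_1=\sum_R\K_{\sigma_R}a_R.
\end{equation}
For this triple, $U,r\in W^{1,1}_tL^2\cap L^2_tH^1$ and $z\in L^2_t\V$. Moreover, $\sup_t\|(1-J)\widehat\B\|_2\to0$ as $\varsigma\to0$.
\end{lemma}
\begin{proof}
Given a triple in $\mathcal A$, compute $V,\widehat\B,a_0,a_R$, and solve the three linear problems \eqref{fp} with zero initial data. We check that the new triple lies in $\mathcal A$.

Lemma \ref{drift} bounds the new $\zeta$ in $C^{1/8}$ by $C_\ell\eps^{3/4}\delta\le\eps^{1/2}\delta$. Since $|V|\le C\lambda(\bar R+H)$, the equation bounds $\partial_t\zeta$ in $H^{-2}$. This fixes the constant $C'$ in $\mathcal A$.

On the support of $a_R$ we have $\gamma_R\ge1$ and $R_0\le4R$. Hence \eqref{V} and \eqref{har} give
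\begin{equation}\label{aR}
|a_R|+|\nabla a_R|+|\nabla^2a_R|\le C\lambda R\,\mathbf 1_{\{\gamma_R\ge1\}},
\end{equation}
and $C\lambda\le\delta$. Similarly $|(1-\chi_\ell)V|\le C\lambda\ell=C\ell^{-1/2}\delta$ on $W$. For a bounded continuous field $\psi$ we have $\Pi\psi=q\psi-\nabla(q\Delta^{-1}\dv\psi)$, and the function in parentheses has $C^{15/16}$ norm at most $C_\ell\|\psi\|_\infty$. So the tangential trace of $\Pi\psi$ is bounded in $\mathsf B$ by $C_\ell\|\psi\|_\infty$. Therefore $\|a_0\|_{\mathsf B}\le(C\ell^{-1/2}+C_\ell\eps^{1/2})\delta\le\delta$.

On $\mathcal A$, the fields $g$ and $z$ are bounded in $L^6$ by some $C'$, and they depend continuously on the triple in $L^2$, hence in $L^4$. So $\B$ and $\widehat\B$ depend continuously on the triple in $C_tL^2$. The same holds for $V$, and for $a_0,a_R$ in $C_tL^\infty$. Schauder's theorem gives a fixed point. The continuity of $\widehat\B$ is joint in the triple and in $\varsigma\ge0$. Thus all the fields $\widehat\B(t)$ lie in a compact subset of $L^2$, and the last assertion follows.

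At the fixed point, $\zeta$ is smooth in $x$ and $C^1$ in $t$. Apart from the term $\Pi\zeta$, the data $a_0(t),a_R(t)\in H^2(W)$ are locally Lipschitz functions of $(u,\zeta,k)(t)\in L^2$. By Lemma \ref{layer}(d), the function $\Delta_s(t)=\|k(t+s)-k(t)\|_2$ therefore satisfies
\[
\Delta_s(t)\le C'st^{-3/4}+C'\int_0^t(t-t')^{-3/4}\big(s+\Delta_s(t')\big)dt'.
\]
The singular Gronwall lemma gives $\Delta_s(t)\le C'st^{-3/4}$. So the data satisfy the last hypothesis in Lemma \ref{layer}(d), which gives the stated regularity. Finally, $k=a_0+\sum a_R=-V-\Pi(\zeta-y)$ on $W$, so $z$ vanishes on $W$ by \eqref{split}.
\end{proof}

From now on we use this triple. Put $\mathcal F=\sum_R(\sigma_R^{-2}-1)\K_{\sigma_R}a_R$. Subtract the equations for the layers from the equation for $u$, add $u=b+\dv G$ to both sides, and use \eqref{split}. This gives
\begin{equation}\label{U}
(\partial_t+V\cdot\nabla-\Delta+1)U=b+B_0+\dv B_1-z\cdot\nabla z+\mathcal F+\mathcal E\quad\text{in }\V'.
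\end{equation}

\begin{lemma}\label{err}
Let $\mathcal D=\|r\|_{H^1}+\delta^{-1}\|k_1\|_4^2$. Then $|\B|+|G|\le A_1+A_2$, where
\[
\|A_1\|_{4,\ul}\le C_\ell\eps\delta,\qquad\|A_2\|_2\le C_\ell\eps\mathcal D.
\]
In particular, $\|\B-\widehat\B\|_2\le C_\ell\eps\mathcal D$. Moreover, for every $t$,
\begin{gather}
\int_0^te^{s/2}\big(\delta^{-2}\|k_1\|_4^4+\|\mathcal F\|_{\V'}^2\big)ds\le C\eps^2\int_0^te^{s/2}\|r\|_2^2\,ds,\label{mem}\\
e^{t/4}\|k_1(t)\|_2\le C\sup_{s\le t}e^{s/4}\|r(s)\|_2.\label{mem2}
\end{gather}
\end{lemma}
\begin{proof}
Recall that $\lambda\ell\le\delta\le\eps$. By \eqref{k} and \eqref{V},
\[
|V||k|\le C\lambda(\ell+d+X)|k|\le C(\delta^2+\lambda^2X^2+|k|^2),\qquad\lambda^2\|X^2\|_2\le C\eps\|r\|_2.
\]
Also $|g||\nabla V|\le C\delta^2+|g|^2$. We have $|g|^2+|k|^2\le C(|k_0|^2+|\Pi(\zeta-y)|^2+|k_1|^2)$. The first two squares are $O(\delta^2)$ in $L^4_{\ul}$, and the third has $L^2$ norm at most $\delta\mathcal D$.

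Since $z\in\V$, Hardy's inequality (for $k$) and Sobolev's inequality (for $g-k$) give $\||g||z|\|_2\le C\delta\|z\|_{H^1}$. Also $\|z\cdot\nabla V\|_2\le C\delta\|z\|_2$. By \eqref{G}, and since $|qk|\le|k|+C\delta$,
\[
|G|\le\rho'*\big(|r|+|k_0|+\delta^{-1}|k_1|^2+C\delta\big).
\]
Finally, $|f|+|B_2|\le C_\ell\eps\delta$, and $B_3$ is a commutator of size $C_\ell\lambda$ applied to $U-V=z+\Pi(\zeta-y)$. With \eqref{z}, this proves the first assertion. A field dominated by $A_1+A_2$ is a sum of two fields dominated by $A_1$ and $A_2$, so the bound on $\B-\widehat\B$ follows.

By \eqref{aR} and \eqref{g2}, $\|a_R\|^p_{W^{2,p}}\le C(\lambda R)^p\Lambda^{-2}R^{-4}\|r\|_2^2$. Thus
\[
\|a_R\|_{W^{2,4}}^4\le C\eps^2\lambda^2\|r\|_2^2,\qquad\|a_R\|_{H^2}\le C\eps R^{-1}\|r\|_2.
\]
The profile in Lemma \ref{layer}(a) has norm at most $C\sigma^{1/p}$ in $L^p(dx_3)$ for $p=2,4$. This gives the bounds on $k_1$, because $\sum\sigma_R^{1/4}\le C$. Lemma \ref{layer}(c) gives the bound on $\mathcal F$, because $\sum\sigma_R^{-1/2}R^{-1}=\sum R^{-1/4}\le C$.
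\end{proof}

\subsection{The Energy Estimate}
The chain rule gives $\Phi'=(\partial_tU,z)-(\partial_t\zeta,r+y)$. We test \eqref{U} with $z\in\V$, and the equation for $\zeta$ with $r+y$. The term $(z\cdot\nabla z,z)$ vanishes. Using \eqref{L} and $(V\cdot\nabla r,r)=0$, we obtain
\begin{equation}\label{id}
\begin{split}
\Phi'+\|r\|_{H^1}^2={}&-(r,y)_{H^1}+(\mathcal L\B-J\mathcal L\widehat\B,r+y)+(\mathcal F+\mathcal E,z)\\
&+(\Delta U+k-\dv G+B_0+\dv B_1,\beta)-\sum_R\big([P\phi_R,V\cdot\nabla]U,\beta_R\big)\\
&-(V\cdot\nabla r,y)-\sum_R(V\cdot\nabla U_R,\beta_R).
\end{split}
\end{equation}
We bound the three lines in turn.

By \eqref{z} and Lemmas \ref{fix} and \ref{err}, the first line is at most
\[
C_\ell\eps\mathcal D^2+\big(C\|\mathcal F\|_{\V'}+o(1)\big)\|r\|_{H^1}+(\mathcal E,z).
\]

The second line has the form $\sum_R(Z_R,\beta_R)$, where
\[
|Z_R|\le C_\ell\delta R+Z_R',\qquad\|Z_R'\|_2\le C_\ell\mathcal D.
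\]
For $\Delta U$ this follows from \eqref{UR} and \eqref{g2}, for $k$ from \eqref{k}, and for $G,B_0,B_1$ from Lemma \ref{err}. For the commutator, we write it as $[P\phi_R,V_i]\partial_iV+\partial_i[P\phi_R,V_i](U-V)$, which is bounded by $C\lambda^2R+C\lambda\,m_R*|U-V|$. By \eqref{beta}, the second line is therefore at most $C_\ell\eps\mathcal D^2$.

In the third line $V$ may be large, and we need a cancellation. The commutator $[J,V\cdot\nabla]$ has norm at most $C\lambda$ on $L^2$, so
\[
(V\cdot\nabla r,y)=\sum_R\int\omega_R\,m_R*(V\cdot\nabla n)+O(\eps\|r\|_2^2).
\]
Integration by parts gives
\[
(V\cdot\nabla U_R,\beta_R)=-\int\omega_R\,V\cdot\nabla(m_R*n).
\]
Since $|x||\nabla m_R|\le Cm_R$, we have $|m_R*(V\cdot\nabla n)-V\cdot\nabla(m_R*n)|\le C\lambda\,m_R*n$. Also $n\le|Jr|^2/\delta$. Hence the third line is at most $C\lambda\int\omega n+C\eps\|r\|_2^2\le C\eps\|r\|_2^2$.

We multiply \eqref{id} by $e^{t/2}$, integrate, and use \eqref{mem} and $\Phi\le\|r\|_2^2$. For small $\eps$ the error terms are absorbed. Since $\Phi(0)\le E^2$, we obtain
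\begin{equation}\label{dec}
e^{t/2}\Phi(t)\le E^2+\int_0^te^{s/2}(\mathcal E,z)\,ds+o(1)\qquad(\varsigma\to0),
\end{equation}
uniformly in $t$.

\subsection{Passage To The Limit}\label{end}
The field $u-z=V+g$ is bounded in $L^\infty_tL^3$ independently of $\tau$ and $\varsigma$, because $\bar R$ is. So we may replace $(\mathcal E,z)$ by $(\mathcal E,u)$ in \eqref{dec}, with an error that vanishes as $\tau\to0$. Now $(\mathcal E,u)=\mathcal H_\tau'$, where
\[
\mathcal H_\tau(t)=\tfrac12\|u(t)\|_2^2+\int_0^t\big(\|\nabla u\|_2^2-(f,u)\big)ds.
\]
By the energy inequality, the same expression for the original solution agrees almost everywhere with a nonincreasing function $\mathcal H\le E^2/2$. We have $\mathcal H_\tau\to\mathcal H$ in $L^1$ and $\mathcal H_\tau(0)\ge0$. Jensen's inequality gives $\mathcal H_\tau\le\mathcal H+o(1)$ uniformly. Integrating by parts,
\[
\int_0^te^{s/2}\mathcal H_\tau'\,ds\le e^{t/2}\mathcal H(t)-\frac12\int_0^te^{s/2}\mathcal H\,ds+o(1)\le\mathcal H(t)+o(1)\le\frac{E^2}2+o(1).
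\]
By \eqref{dec} and \eqref{mem2}, $\|r(t)\|_2+\|k_1(t)\|_2\le Ce^{-t/4}E+o(1)$. Since $qu=(\zeta+qk_0)+(r+qk_1)$, the bounds \eqref{ub} and \eqref{G} give the decomposition of $u-b$ in Proposition \ref{core}, up to $o(1)$. Such decompositions persist under weak limits in $L^2$. Letting $\varsigma\to0$ and $\tau\to0$, and using weak continuity at $t=T$, completes the proof. \qed

\section{An Observable Regularity Criterion}
We return to the original variables, with $H=1$ and $1/h$ an integer.

\begin{theorem}\label{reg}
There are constants $c_0,C_0>0$, depending only on $L$, with the following property. Let $(u,\theta)$ be a Leray--Hopf solution of \eqref{Bq} on $[0,T]$, $T\le\infty$, with $|\theta|\le2$, and let $E=\sup_t\|u\|_2$. Assume that, for volume elements or for Fourier modes,
\[
h^3\le c_0\min\{1,\nu^2\},\qquad\sup_{0\le t\le T}\Rey_h(u(t))\le c_0.
\]
Then $(u,\theta)$ is regular, and $\|\nabla u\|_2$ is uniformly bounded, on $[t_*,T]$, where
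\[
t_*=C_0\frac{h^2}\nu\log\Big(2+\frac E{\nu h^{1/2}}\Big).
\]
\end{theorem}
\begin{proof}
Rescale so that $\nu=1$ and the mesh size is $h_*$. The height becomes $h_*/h$, and the force is at most $2(h/h_*)^3\nu^{-2}$. Given $\delta\le\eps$, the hypotheses of Proposition \ref{core} hold if $c_0$ is small. Let $E$ denote for the moment the rescaled bound.

We iterate the proposition. For a large integer $K$ put
\[
u_j(x,t)=K^{-j}u(K^{-j}x,K^{-2j}t),\qquad\delta_j=K^{-j/2}\delta.
\]
The force for $u_j$ is at most $\eps\delta_j$, and $\|u_j\|_2\le K^{j/2}E$. Suppose that $\Rey_{h_*}(u_j)\le c_*\delta_j$ from time $t_j$ on, times being measured in the variable of $u$. This holds for $j=0$ with $t_0=0$. From the time
\[
t_{j+1}=t_j+CK^{-2j}\log(2+K^{j+2}E/\delta)
\]
on, the proposition gives
\begin{equation}\label{lev}
u_j=b_j+u'+u'',\qquad\|u'\|_{8,\ul}\le C\delta_j,\qquad\|u''\|_2\le K^{-2}\delta_j,
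\end{equation}
where $b_j$ satisfies \eqref{b} with $\delta_j$. By H\"older's inequality, the averages of $u'+u''$ over cells of size $h_*/K$ are at most $CK^{3/8}\delta_j$. Hence, for volume elements,
\[
\Rey_{h_*}(u_{j+1})\le CK^{-5/8}\delta_j\le c_*\delta_{j+1}
\]
if $K$ is large. This choice of $K$ does not depend on $\delta$. By induction, \eqref{lev} holds for all $j$ from the time $t_\infty\le C\log(2+E/\delta)$ on.

Let $t\ge t_\infty$ and $b=b_0$. By \eqref{lev}, the root mean square oscillation of $u$ on balls of radius $K^{-j}$ is at most $C\delta K^{j/2}$. Summing over scales gives $\int_{B(x,s)}|u-b|^2\le C\delta^2s^2$ for $s\le1$. Therefore $(1-\Delta)^{-1}|u-b|^2\le C\delta^2$. Schur's test for the operator $|u-b|(1-\Delta)^{-1}|u-b|$ now gives $\||u-b|\varphi\|_2\le C\delta\|\varphi\|_{H^1}$. In the original variables, for all $\varphi\in H^1(\Omega)$,
\begin{equation}\label{form}
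\big\||u-b|\varphi\big\|_2\le C\delta\nu\big(\|\nabla\varphi\|_2+h^{-1}\|\varphi\|_2\big),\qquad|b|+|\nabla b|\le C\delta\nu h^{-2}.
\end{equation}

Let $A$ be the Stokes operator. While $u$ is regular, \eqref{form} gives
\[
\|u\cdot\nabla u\|_2\le C\delta\nu\big(\|Au\|_2+h^{-2}\|\nabla u\|_2\big).
\]
Fix $\delta$ small. Testing the equation with $Au$, we obtain
\[
\frac d{dt}\|\nabla u\|_2^2+\frac\nu2\|Au\|_2^2\le C\nu h^{-4}\|\nabla u\|_2^2+C\nu^{-1}.
\]
For almost every time, $u$ lies in $\V$ and coincides with the local regular solution starting from that time. This inequality shows that, after $t_\infty$, such a solution cannot blow up. The uniform Gronwall lemma and the energy inequality give a uniform bound on $\|\nabla u\|_2$ after an additional time $h^2/\nu$. The regularity of $\theta$ follows from its linear equation.
\end{proof}

The same proof applies to the Navier--Stokes equations with a bounded force $f$, provided that $h^3\le c_0\min\{1,\nu^2/\|f\|_\infty\}$.

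\begin{corollary}\label{iff}
Let $h_0$ be as in \eqref{new}.
\begin{enumerate}
\item[(a)] The velocity of a Leray--Hopf solution on $[0,\infty)$ is uniformly bounded in $H^1$ for large $t$ if and only if there is $h\le h_0$ such that $\Rey_h(u(t))\le c_0$ for all large $t$.
\item[(b)] A solution on the weak attractor that satisfies \eqref{new} on $(-\infty,T]$ is regular on $(-\infty,T]$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from Theorem \ref{reg}, Remark \ref{temp} and \eqref{H1}. In (b) the solution is defined for all negative times and is bounded in $L^2$, so we may start Remark \ref{temp} and Theorem \ref{reg} arbitrarily early.
\end{proof}

\section{Synchronization}
\subsection{Convergence Of The Algorithm}
It is known in other settings that the nudging parameter can be taken arbitrarily large when $I_h$ is an orthogonal projection \cite{DLR,CFMV}. We use orthogonality in the same way, and also in the buoyancy term.

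\begin{theorem}\label{sync}
After decreasing $c_0$ and increasing $C_0$, the following holds with constants $c_1,c_2>0$ depending only on $L$. Assume the hypotheses of Theorem \ref{reg}, and let
\[
h^3\le c_0\nu\kappa,\qquad\mu\ge\max\Big\{\frac\nu{h^2},\frac{C_0h^2}{\nu\kappa^2}\Big\}.
\]
Let $(w,\eta)$ be any Leray--Hopf solution of \eqref{AOT}, with any initial time and any initial data in $L^2$. Put
\[
Z=\|w-u\|_2^2+c_1\nu\kappa h^{-2}\|\eta-\theta\|_2^2.
\]
Then, for almost every $s\ge t_*$ at which $(w,\eta)$ is defined and all $t\in[s,T]$,
\begin{equation}\label{contr}
Z(t)\le Z(s)\exp\big(-c_2\min\{\nu h^{-2},\kappa\}(t-s)\big).
\end{equation}
If $T=\infty$, then $(w,\eta)$ is regular for large $t$.
\end{theorem}
\begin{proof}
Let $\tilde w=w-u$, $\tilde\eta=\eta-\theta$ and $Q=\nu\|\nabla\tilde w\|_2^2+\mu\|I_h\tilde w\|_2^2$. Then $\|\tilde w\|_2^2\le Ch^2\nu^{-1}Q$. Since $(u,\theta)$ is regular after $t_*$, the weak-strong energy inequalities hold in integrated form:
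\begin{align*}
\tfrac12\tfrac d{dt}\|\tilde w\|_2^2+Q&\le-(\tilde w\cdot\nabla u,\tilde w)+(\tilde\eta\mathbf e_3,\tilde w),\\
\tfrac12\tfrac d{dt}\|\tilde\eta\|_2^2+\kappa\|\nabla\tilde\eta\|_2^2&\le\big((\theta-x_3)\tilde w,\nabla\tilde\eta\big).
\end{align*}
By \eqref{form}, with $\delta$ small,
\[
|(\tilde w\cdot\nabla u,\tilde w)|\le|(\tilde w\cdot\nabla b,\tilde w)|+|(\tilde w\cdot\nabla\tilde w,u-b)|\le C\delta Q\le Q/4.
\]
Splitting both factors with $I_h$, we get
\[
|(\tilde\eta\mathbf e_3,\tilde w)|\le\|\tilde\eta\|_2\|I_h\tilde w\|_2+Ch^2\|\nabla\tilde\eta\|_2\|\nabla\tilde w\|_2\le\frac Q4+C\Big(\frac1\mu+\frac{h^4}\nu\Big)\|\nabla\tilde\eta\|_2^2.
\]
Since $|\theta-x_3|\le3$, it follows that
\[
\frac d{dt}\|\tilde w\|_2^2+Q\le C_1\Big(\frac1\mu+\frac{h^4}\nu\Big)\|\nabla\tilde\eta\|_2^2,\qquad
\frac d{dt}\|\tilde\eta\|_2^2+\kappa\|\nabla\tilde\eta\|_2^2\le\frac{C_2h^2}{\nu\kappa}Q.
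\]
Take $c_1=1/(2C_2)$. The hypotheses on $h$ and $\mu$ give $C_1(\mu^{-1}+h^4/\nu)\le\frac12c_1\nu\kappa^2h^{-2}$. Hence
\[
Z'+\tfrac12Q+\tfrac12c_1\nu\kappa^2h^{-2}\|\nabla\tilde\eta\|_2^2\le0,
\]
and \eqref{contr} follows from Poincar\'e's inequality.

If $T=\infty$, then $\int^\infty\|\nabla\tilde w\|_2^2\,dt<\infty$. So every sufficiently late interval of a given length contains a set of times of positive measure at which $\|\nabla w\|_2\le\sup\|\nabla u\|_2+1$. The force in the equation for $w$ is bounded in $L^2$. Local existence and weak-strong uniqueness then show that $w$, and hence $\eta$, is regular for large $t$.
\end{proof}

\begin{corollary}
Let $(u,\theta)$ and $(\check u,\check\theta)$ be Leray--Hopf solutions of \eqref{Bq} on $[0,\infty)$. Suppose that $u$ satisfies \eqref{new} and that $I_h(u-\check u)\to0$ as $t\to\infty$. Then $\|u-\check u\|_2+\|\theta-\check\theta\|_2\to0$.
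\end{corollary}
\begin{proof}
The pair $(\check u,\check\theta)$ solves \eqref{AOT} with the additional force $\mu I_h(\check u-u)$. This adds $2\mu\|I_h(\check u-u)\|_2^2$ to the right side of the inequality for $Z$, and that term tends to zero.
\end{proof}

\subsection{Optimality}\label{sharp}
The threshold for $\Rey_h$ in Theorem \ref{sync} has the correct order of magnitude. In particular, it cannot be replaced by any function of $h$ that tends to infinity as $h\to0$.

\begin{proposition}
There is $M=M(L)$ with the following property for volume elements. For all $\nu,\kappa$ and all small $h$, there is a smooth solution of \eqref{Bq} with $\theta=0$ and $\sup_t\Rey_h(u)\le M$ for which \eqref{contr} fails for every $\mu$.
\end{proposition}
\begin{proof}
Take $u=M'\nu h^{-2}e^{-\pi^2\nu t}\sin(\pi x_3)\mathbf e_1$. Then $\Rey_h(u)\le2\pi M'$, and $t_*<1/\nu$ for small $h$. Rescale a fixed field to obtain a smooth solenoidal $\varphi\ne0$, compactly supported in one bottom cell, with
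\[
\int\varphi_1\varphi_3\le-c\|\varphi\|_2^2,\qquad\|\nabla\varphi\|_2\le Ch^{-1}\|\varphi\|_2.
\]
Such a field has mean zero, so $I_h\varphi=0$. Start \eqref{AOT} at time $1/\nu$ from $(u+\varphi,0)$. At that time,
\[
\tfrac12Z'=-\nu\|\nabla\varphi\|_2^2-\int\partial_3u_1\,\varphi_1\varphi_3\ge(cM'-C)\nu h^{-2}\|\varphi\|_2^2.
\]
This is positive for large $M'$, so $Z$ increases on an interval.
\end{proof}

\begin{remark}
The proposition concerns the estimate \eqref{contr}. It does not exclude convergence as $t\to\infty$. Some restriction on $h$ in terms of $\mathrm{Ra}$ is necessary even for convergence. Steady rolls of period $Lh$ bifurcate from the conduction state at $\mathrm{Ra}\sim h^{-4}$ \cite{Ra}. All cell averages of their velocity vanish, so the AOT solution with zero initial data remains zero. We do not know where between $1/4$ and $1/3$ the best exponent lies.
\end{remark}

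\section{Appendix}
\begin{proof}[Proof of Lemma \ref{interp}]
In the modal case take $b=I_hu$ and $G=\nabla\Delta^{-1}(1-\psi(hD))(u-b)$. Here $\psi$ is smooth, radial, supported in the unit ball and equal to $1$ near $0$. The kernel of this operator is bounded by $C|x|^{-2}(1+|x|/h)^{-10}$.

For volume elements, mollify $I_hu$ at scale $h$, and add in each cell a multiple of a smooth bump that restores the average $\bar u_\alpha$. Call the result $b$. Neighboring averages differ by at most $2\Rey_h(u)/h$, also across $W$, so the multiples are $O(\Rey_h(u)/h)$. This gives the bounds on $b$. Since $u-b$ has mean zero in each cell, we can let $G$ be its Bogovskii antidivergence there \cite[Section III.3]{Ga}. It vanishes on $\partial Q_\alpha$ and satisfies
\[
|G(x)|\le C\int_{Q_\alpha}|x-x'|^{-2}|u-b|(x')\,dx'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{drift}]
Fix $(x_0,t_0)$, and pass to coordinates centered on the trajectory of $V$ through this point. In these coordinates the drift $\tilde V$ satisfies $|\tilde V|\le c|x|$, and
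\[
\zeta(t_0)=\int_0^{t_0}e^{-s}e^{s\Delta}\big(A+\dv(B-\tilde V\otimes\zeta)\big)(t_0-s)\,ds.
\]
The $C^{1/8}(B(0,1))$ norm of the integrand is at most
\[
Ce^{-s}(1+s^{-15/16})\big(\|A\|_{4,\ul}+\|B\|_{4,\ul}+c\|\zeta\|_\infty\big).
\]
Integrate in $s$ and take the supremum over $(x_0,t_0)$. The term $\|\zeta\|_\infty$ is finite on bounded time intervals because $V$ is bounded, and it is absorbed if $c$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{layer}]
Consider first the half-space $x_3>0$. Primes denote horizontal operators. Let
\[
Y(x_3,t)=\int_0^t\frac{x_3}{\sqrt{4\pi s^3}}\,e^{-x_3^2/4s-s/\sigma^2}e^{s\Delta'}a(t-s)\,ds.
\]
This solves $(\partial_t-\Delta+\sigma^{-2})Y=0$ with boundary value $a$. With the weight $e^{s/2}$, its kernel has mass $\exp(-x_3\sqrt{\sigma^{-2}-1/2})$. Hence $[Y(x_3)]\le e^{-x_3/2\sigma}[a]$. Put
\[
\Psi(x_3)=\int_0^{x_3}e^{-(x_3-s)|D'|}|D'|^{-1}\dv'Y(s)\,ds,\qquad T_s=(\nabla'|D'|^{-1},-1)e^{-s|D'|}\dv',
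\]
and define
\begin{equation}\label{uk}
k=(Y,-|D'|^{-1}\dv'Y)+\nabla\Psi=(Y,0)+\int_0^{x_3}T_{x_3-s}Y(s)\,ds.
\end{equation}
The first formula shows that $k$ solves the equation up to a gradient. The second gives $\dv k=0$ and $k|_{x_3=0}=a$.

On horizontal frequencies of size $2^j$, the kernel of $T_s$ has $L^1$ norm at most $C2^je^{-cs2^j}$. Summing over $j$ gives $[T_sY]\le C(1+s)^{-1}\sum_{i\le2}[\nabla'^iY]$. Integration in \eqref{uk} proves (a).

For $j\ge1$, the $j$th dyadic block of $Y(x_3)$, and hence of $k(x_3)$, is bounded by $Ce^{-c2^jx_3}2^{j/16}\sup_t\|a\|_{\mathsf B}$. Summing these blocks, and applying (a) to the low frequencies, gives the bound in (b).

By the first formula in \eqref{uk}, $k$ is the Leray projection of a field of $L^2$ norm at most $2\|Y\|_2$. The kernel defining $Y$ has norm at most $Cs^{-3/4}$ in $L^2(dx_3)$, which gives the first part of (d). It also shows that each block of $k$ is the time convolution of finitely many modes of $a$ with a kernel in $L^1_tL^2$. This operation is compact from $L^\infty_t$ to $C_tL^2$. The $j$th block is $O(2^{j/16-j/2})$ in $L^2$, so the compactness in (b) follows.

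Under the last hypothesis of (d), $\|\partial_tY\|_2\le C't^{-3/4}$. The equation for $Y$ and interpolation give $\|Y\|_{H^1}\le C't^{-3/8}$. By \eqref{uk}, $k$ obeys the same two bounds.

For $z\in\V$ the gradient in \eqref{uk} does not contribute to $(k,z)$, and $\|z(\cdot,x_3)\|_{L^2_{x'}}\le x_3^{1/2}\|\nabla z\|_2$. So
\[
\|k\|_{\V'}\le C\int_0^\infty x_3^{1/2}\|Y(x_3)\|_{L^2_{x'}}\,dx_3,
\]
and (c) follows from Minkowski's inequality.

To pass to $\T$, reflect the half-space solution across its wall and sum over all the planes $x_3\in H\mathbb Z$. The operator $T_s$ annihilates constants, and nonzero horizontal frequencies are at least $2\pi/(LH)$. Hence, at distance $x_3\ge H/2$ from its wall, each summand is the convolution of $a$ with a kernel whose $L^1$ norm, with weight $e^{t/2}$, is at most $C\sigma H^{-1}e^{-cx_3/H}$. The same holds for the horizontal derivatives of this kernel. So the sum converges and satisfies (a)--(d). Its trace on $W$ is tangential by symmetry, and equals $a+\mathcal Na$, where $\mathcal N$ is a causal convolution whose kernel has weighted mass at most $C/H$. For large $H$ we apply the construction to $(1+\mathcal N)^{-1}a$, which preserves all the estimates.
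\end{proof}

\end{document}
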